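# The Keldysh σ-model below the mean level spacing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Motivation and outline

This paper evaluates the zero mode of the Keldysh non-linear σ-model without a saddle-point approximation. The model was developed in [1] as an alternative to replicas and to Efetov's supersymmetry [2]. Kamenev's lectures [3] use it to derive level correlations at energy differences $\omega$ above the mean level spacing $\delta$. They leave open how to work with the model at $\omega<\delta$, and the question is repeated in the review [4].

The closest earlier work is that of Altland and Kamenev [5]. They integrated Gaussian fluctuations around non-standard saddle points in the unitary class. They discarded energy sums by a causality rule, which they justified by adding a high-energy sector to the theory. Their calculation is controlled for $\omega\gg\delta$, although the resulting two-level function happens to be exact (cf. [6]). Similar expansions exist for replicas [7], where exact unitary results have also been obtained by continuation in the replica number [8]. Driven Keldysh σ-models have been treated by loop expansion [9]. The rigorous construction in [10] concerns the microscopic fermionic integral, not the σ-model.

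We discretize time, integrate over the whole $Q$-manifold, and then remove the time step. The results are as follows.

- In all three Wigner–Dyson classes the model has a continuum limit, on a time interval of any length, after one explicit shift of its coupling constant.
- The limit is the exact generating function of fermions with a Wigner–Dyson spectrum. It gives all level correlation functions at all $\omega/\delta$.
- The shift is necessary. Without it the model has the wrong level spacing, and in the unitary class it becomes trivial before the Heisenberg time is reached.

The Wigner–Dyson formulas themselves are classical. What is new is the existence and value of the limit of the σ-model. We borrow two tools: the duality between Grassmannian integrals and characteristic polynomials [11,12], and the kernels of Tracy and Widom [13]. Only the zero mode of the non-interacting model is treated, which is the setting of the question in [3].

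Section 2 defines the model and states the theorem. Section 3 performs the $Q$-integral at a finite time step, and Section 4 takes the continuum limit. Section 5 extracts the spectral statistics. Two estimates are proved in the appendices.

## 2. Zero mode in discrete time

### 2.1 Action

For a uniform field the weight of the σ-model is formally $\exp\{-i\pi\nu_0\,\mathrm{Tr}[(i\partial_t+J)Q]\}$. Here $\nu_0$ is the bare density of states of the whole sample and $J$ is a source.

Divide the time interval $[0,T]$ into $N$ steps $\delta_t=T/N$, with $t_j=j\delta_t$. As in [3], the retarded derivative is a lower triangular matrix. With the shift $S_{jk}=\delta_{j,k+1}$ we put

$$
X^R=\frac{i}{\delta_t}(1-S)\,[\vartheta+(1-\vartheta)S]^{-1},\qquad X^A=(X^R)^\dagger,\qquad X_0=\begin{pmatrix}X^R&0\\0&X^A\end{pmatrix}. \tag{1}
$$

The parameter $\vartheta>1/2$ labels the discretization, and $\vartheta=1$ is the usual backward difference. Equation (A.1) shows that $\vartheta$ plays the role of $\theta(0)$. All eigenvalues of $X^R$ equal $i\Omega$, where

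$$
\Omega=N/\tau,\qquad \tau\equiv\vartheta T. \tag{2}
$$

The field satisfies $Q=Q^\dagger$, $Q^2=1$ and $\mathrm{Tr}\,Q=0$. In the unitary class ($\beta=2$) it is a $2N\times2N$ matrix, and we write $Q^d=Q$. In the orthogonal ($\beta=1$) and symplectic ($\beta=4$) classes it has diffuson and Cooperon blocks of that size:

$$
Q=\begin{pmatrix}Q^d&Q^c\\Q^{c\dagger}&(Q^d)^T\end{pmatrix}.
$$

The block $Q^c$ is antisymmetric for $\beta=1$ and symmetric for $\beta=4$. The manifolds are the complex, quaternion and real Grassmannians for $\beta=2,1,4$ respectively. We need two integers:

| | $\beta=1$ | $\beta=2$ | $\beta=4$ |
|---|---|---|---|
| level degeneracy $\gamma$ | 1 | 1 | 2 |
| number of soft-mode types $\kappa$ | 2 | 1 | 2 |

With $dQ$ the invariant probability measure, define

$$
I(X)=\int dQ\;e^{-i\pi\nu_0\mathrm{Tr}(XQ^d)},\qquad Z_N[J]=\frac{I(X_0+J_N)}{I(X_0)}. \tag{3}
$$

The measure is invariant under $Q^d\to UQ^dU^{-1}$, $Q^c\to UQ^cU^T$ for unitary $U$. Since $I$ is entire, $I(UXU^{-1})=I(X)$ then holds for every invertible $U$. Diagonalizable matrices are dense, so *$I(X)$ depends only on the eigenvalues of $X$*. In particular $I(X_0)=I(i\Omega\sigma_3)>0$.

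A distribution function $F$ adds the Keldysh block $X^RF-FX^A$ to $X_0$. This is a conjugation by $\left(\begin{smallmatrix}1&F\\0&-1\end{smallmatrix}\right)$, which can be moved onto the source. We write the source in the basis where this has been done.

### 2.2 Sources

The matrix $J_N$ has $2\times2$ blocks $\delta_tJ^{(N)}(t_j,t_k)$. We assume that the complex kernels $J^{(N)}$ are bounded in $C^2([0,T]^2)$, that they converge uniformly to a kernel $J$, and that $\mathrm{Tr}\,J_N=0$. Any fixed $C^2$ kernel with $\mathrm{tr}\,J(t,t)=0$ qualifies. The source need not be small or stationary.

A single fermionic level of energy $\epsilon$ has the generating function

$$
d_N(\epsilon)=\frac{\det(X_0+J_N-\epsilon)}{\det(X_0-\epsilon)}.
$$

Appendix A proves that for real $\epsilon$

$$
|d_N(\epsilon)-1|\le\frac{C}{1+\epsilon^2},\qquad d_N(\epsilon)\to d(\epsilon)\equiv\det(1+G_\epsilon J), \tag{4}
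$$

with $C$ independent of $N$. The last determinant is a Fredholm determinant on $[0,T]$, with $G_\epsilon=\mathrm{diag}(G^R,G^A)$ and $G^{R(A)}=\mp i\theta(\pm(t-t'))e^{-i\epsilon(t-t')}$.

### 2.3 Renormalized density of states

**Theorem.** *Fix $T>0$, $\vartheta>1/2$ and $\nu_0>0$, and put*

$$
\nu=\nu_0-\frac{\kappa\vartheta T}{\pi}. \tag{5}
$$

*(a) If $\nu>0$, then for $\beta=1,2,4$ and every source of Section 2.2,*

$$
\lim_{N\to\infty}Z_N[J]=\overline{\prod_l\big[\det(1+G_{\epsilon_l}J)\big]^\gamma}. \tag{6}
$$

*The bar averages over the infinite Wigner–Dyson spectrum $\{\epsilon_l\}$ of class $\beta$ with mean spacing $\delta=\gamma/\nu$.*

*(b) If $\nu\le0$ and $\beta=2$, then $Z_N[J]\to1$ for every such source.*

*In both cases, derivatives with respect to finitely many source amplitudes converge as well.*

Thus, to describe a sample with density of states $\nu$, one must take $\nu_0=\nu+\kappa\vartheta T/\pi$. The limit is then independent of $\vartheta$, and $T$ may be arbitrarily long.

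Suppose instead that $\nu_0$ is set equal to the physical density of states $1/\delta$. The unitary model then loses all its levels at $T=\pi/(\vartheta\delta)$. This is shorter than the time $2\pi/\delta$ needed to resolve individual levels.

## 3. Integration over the $Q$-manifold

### 3.1 Dual gas of levels

Put an even number $n$ of auxiliary levels on the circle $-\pi L<\epsilon\le\pi L$, with $n/(2\pi L)=\nu_0/\gamma$. Let $\langle\dots\rangle_n$ denote the average with weight $\prod_{l<l'}|u_l-u_{l'}|^\beta$, where $u_l=e^{i\epsilon_l/L}$.

> **Reminder.** The dual Cauchy identity and the orthogonality of Jack polynomials give [12; 14, Ch. VI]
> $$\Big\langle\prod_{l=1}^n u_l^{-m}\prod_{j=1}^{2m}(1-z_ju_l)\Big\rangle_n=c\,\mathsf P(z_1,\dots,z_{2m}).$$
> Here $c\ne0$ is independent of $z$, and $\mathsf P$ is the Jack polynomial with parameter $\beta/2$ and rectangular partition $(n^m)$. For $\beta=4,2,1$ it is a spherical polynomial [14, Ch. VII; 15, Ch. XI]:
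> $$\frac{\mathsf P(z)}{\mathsf P(1,\dots,1)}=\int dU\,\big[{\det}_m(U\,\mathrm{diag}(z)\,U^{-1})\big]^n.$$
> The matrix $U$ runs over the real, complex or quaternion unitary matrices of size $2m$, respectively. The symbol $\det_m$ is the upper left $m\times m$ minor (Moore's determinant for quaternions), continued to complex $z$ as a polynomial.

For $x\in\mathbb C^{2N}$ define

$$
p_x(\epsilon)=\prod_{j=1}^{2N}\sin\frac{\epsilon-x_j}{2L}.
$$

Take $m=\gamma N$ and $z_j=e^{-iy_j/L}$, where the list $y$ repeats each $x_j$ exactly $\gamma$ times. Then $p_x(\epsilon_l)^\gamma$ is a constant times $u_l^{-m}\prod_jz_j^{-1/2}(1-z_ju_l)$. With $Q=U^{-1}\sigma_3U$, the minor equals

$$
1-\frac{i}{2L}\sum_jy_j(1+Q_{jj})+O(L^{-2}),
$$

uniformly in $U$. Raising it to the power $n$ gives

$$
\lim_{n\to\infty}\frac{\langle\prod_lp_x(\epsilon_l)^\gamma\rangle_n}{\langle\prod_lp_0(\epsilon_l)^\gamma\rangle_n}
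=\int dQ\;e^{-i(\pi\nu_0/\gamma)\sum_jy_jQ_{jj}}=I(\mathrm{diag}\,x). \tag{7}
$$

For $\beta=4$, the last step uses the fact that the two real diagonal entries belonging to $x_j$ add up to $2Q^d_{jj}$.

Now let $x$ be the spectrum of $X_0+J_N$. The spectrum of $X_0$ gives, in place of $p_x$, the positive function

$$
w(\epsilon)=\Big|\sin\frac{\epsilon-i\Omega}{2L}\Big|^{2N}.
$$

Dividing the two versions of (7), we obtain

$$
Z_N[J]=\lim_{n\to\infty}\Big\langle\prod_l\big(1+f_{N,n}(\epsilon_l)\big)\Big\rangle_{n,w},\qquad f_{N,n}=(p_x/w)^\gamma-1. \tag{8}
$$

The subscript $w$ means that the gas is reweighted by $\prod_lw(\epsilon_l)^\gamma$ and normalized. The time derivative therefore acts as a real external potential on the levels.

Extend $f_{N,n}$ by zero outside the circle. At fixed $N$,

$$
f_{N,n}\to d_N^\gamma-1\quad\text{in }L^1(\mathbb R). \tag{9}
$$

Indeed, the convergence is uniform on bounded intervals. For large $|\epsilon|\le\pi L$ we have

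$$
\frac{\sin[(\epsilon-x_j)/2L]}{\sin(\epsilon/2L)}=1-\frac{x_j}{2L}\cot\frac{\epsilon}{2L}+O(\epsilon^{-2}).
$$

The middle terms are $O(1/|\epsilon|)$. They cancel in the product over $j$, because both $X_0$ and $X_0+J_N$ are traceless. Hence $|f_{N,n}|\le C_N/(1+\epsilon^2)$, and (9) follows by dominated convergence.

### 3.2 Correlation kernels

Let $\mathcal T_m$ be the span of the functions $e^{it\epsilon}$ with $Lt=-\frac{m-1}2,\dots,\frac{m-1}2$. Define

$$
V=\sin^N\!\Big(\frac{\epsilon-i\Omega}{2L}\Big)\,\mathcal T_n\quad(\beta=2),\qquad V=w\,\mathcal T_{\gamma n}\quad(\beta=1,4).
$$

Let $\{v_j\}$ be a basis of $V$, chosen real for $\beta=1,4$. By the Vandermonde identity, the weight of ordered levels in (8) is proportional to

- $\det v_j(\epsilon_l)$ for $\beta=1$;
- $|\det v_j(\epsilon_l)|^2$ for $\beta=2$;
- $\det[v_j(\epsilon_l),v_j'(\epsilon_l)]$ for $\beta=4$.

Let $h$ multiply $e^{it\epsilon}$ by

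$$
h(t)=1/t,\quad 1,\quad t\qquad\text{for }\beta=1,\ 2,\ 4,
$$

and put $g=1/h$. For $\beta=1,4$ the numbers $Lt$ are half-integers, so $t\neq0$. For $\beta=1$ the operator $h$ has the kernel $\frac i2\mathrm{sgn}(\epsilon-\epsilon')$. Set

$$
K=\sum_{jk}|v_j\rangle(\mathcal M^{-1})_{jk}\langle v_k|,\qquad \mathcal M_{jk}=\langle v_j,hv_k\rangle,\qquad K^{ab}=h^aKh^b\quad(a,b=0,1).
$$

> **Reminder.** For weights of these forms, the $k$-level densities $\rho_k$ are given in [13, Secs. 3 and 5–9]. The derivation there uses only the determinantal form of the weight. For $\beta=2$, $\rho_k=\det[K(\epsilon_i,\epsilon_j)]$. For $\beta=1,4$, $\rho_k$ is the non-negative square root of $\det[\mathbf K(\epsilon_i,\epsilon_j)]$, where, up to a constant conjugation,
> $$\mathbf K=\frac1\gamma\begin{pmatrix}K^{01}&K^{00}\\K^{11}-\delta_{\beta,1}\frac i2\mathrm{sgn}(\epsilon-\epsilon')&K^{10}\end{pmatrix}.$$
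> The infinite Wigner–Dyson spectrum of density $\nu/\gamma$ is described by the same formulas with [16]
> $$K^{ab}_{WD}(\epsilon,\epsilon')=\int_{-\pi\nu}^{\pi\nu}\frac{dt}{2\pi}\,g(t)^{1-a-b}e^{it(\epsilon-\epsilon')}. \tag{10}$$

All integrals containing $1/t$ are principal values. Averages of products are given by the series

$$
\Big\langle\prod_l(1+f(\epsilon_l))\Big\rangle=\sum_{k\ge0}\frac1{k!}\int\rho_k(\epsilon_1,\dots,\epsilon_k)\prod_{i=1}^k f(\epsilon_i)\,d\epsilon_i. \tag{11}
$$

For bounded kernels, Hadamard's inequality gives $\rho_k\le C^kk^{k/2}$. Dominated convergence then yields the following criterion, which we use for both limits.

**Convergence criterion.** *If the kernels are uniformly bounded and converge pointwise, and $f$ converges in $L^1$, then (11) converges to the same series formed from the limits.*

### 3.3 Finite time step

The space $V$ consists of the functions in $\mathcal T_{\gamma n+\kappa N}$ that vanish to order $N$ at $i\Omega$, and also at $-i\Omega$ if $\kappa=2$. Pass to Fourier coefficients, with the scalar product $L^{-1}\sum_t$. The vanishing conditions become orthogonality to $t^ke^{-\Omega t}$ for $k<N$, and also to $t^ke^{\Omega t}$ if $\kappa=2$. As $n\to\infty$, the values of $t$ fill the interval $[-A,A]$, with $A=\pi\nu_0$ in all three classes.

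Introduce the Laguerre subspace

$$
\mathcal L_N=\{p(s)e^{-\Omega s}:\ p\text{ a polynomial},\ \deg p<N\}\subset L^2(0,\infty).
$$

For $u\in\mathcal L_N^\kappa$ put

$$
(Wu)(t)=u_1(A+t)+u_2(A-t),
$$

omitting $u_2$ when $\kappa=1$. The map $W$ is injective and $V=\ker W^\dagger$. If $\Gamma=W^\dagger gW$ is invertible, then

$$
K=g-gW\Gamma^{-1}W^\dagger g. \tag{12}
$$

To verify this, note that both sides annihilate the range of $W$ and send $hv$ to $v$ for $v\in V$. These two subspaces are complementary. Their dimensions add up correctly, and $hv=Wu$ implies $\Gamma u=W^\dagger v=0$.

Write $e_\epsilon(t)=e^{-i\epsilon t}$ and $\xi^a_\epsilon=W^\dagger g^{1-a}e_\epsilon$. Equation (12) becomes

$$
2\pi K^{ab}(\epsilon,\epsilon')=\langle e_\epsilon,g^{1-a-b}e_{\epsilon'}\rangle-\langle\xi^a_\epsilon,\Gamma^{-1}\xi^b_{\epsilon'}\rangle. \tag{13}
$$

Let $n\to\infty$ at fixed $N$. The size of $\Gamma$ stays fixed. Every sum over $t$ converges to an integral over $[-A,A]$ and is bounded uniformly in $n,\epsilon,\epsilon'$. For sums of the form $L^{-1}\sum_t\phi(t)e^{it\epsilon}/t$ with smooth $\phi$, this follows by subtracting $\phi(0)$ and using the boundedness of the partial sums of $\sum_k\sin[(k+\frac12)\alpha]/(k+\frac12)$. The same subtraction bounds the limiting integral by $C\|\phi\|_{C^1}$, uniformly in $\epsilon$.

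Suppose the limiting $\Gamma$ is invertible. The criterion, applied to (8) and (9), then gives an exact evaluation of the σ-model:

*$Z_N[J]$ equals the series (11), with $f=d_N^\gamma-1$ and with the kernels (13) taken on $[-A,A]$.*

For $\beta=2$ the matrix $\Gamma$ is a Gram matrix of independent functions, so it is always invertible. For $\beta=1,4$ and $\nu>0$, we show next that it is invertible at large $N$.

## 4. Continuum limit

By (4), $d_N^\gamma-1\to d^\gamma-1$ in $L^1$. It remains to control the kernels (13). Appendix B proves two properties of $\mathcal L_N$ when $\Omega=N/\tau$.

**(L1)** The orthogonal projector onto $\mathcal L_N$ converges strongly to multiplication by the indicator of $(0,2\tau)$.

**(L2)** For each $s_0>2\tau$ there are $C,c>0$, independent of $N$, such that every $u\in\mathcal L_N$ obeys

$$
\|u\|_{L^2(s_0,\infty)}+\sup_{s\ge s_0}\big(|u(s)|+|u'(s)|\big)\le Ce^{-cN}\|u\|.
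$$

We use them to show that the second term in (13) removes $\kappa$ end segments of length $2\tau$ from $[-A,A]$.

### 4.1 Positive density of states

Since $2\pi\nu=2A-2\kappa\tau>0$, we may choose $s_0$ with $2\tau<s_0<2A/\kappa$. Define $W_0$ like $W$, but with each $u_i$ cut off to $s<s_0$. This is a bounded operator on $L^2(0,\infty)^\kappa$ and does not depend on $N$. For $\kappa=2$ its range is supported on two disjoint end segments that avoid $t=0$.

Let $g_0$ multiply the first component of $u$ by $g(-A+\min(s,s_0))$ and the second by $g(A-\min(s,s_0))$. Let $P_N$ be the projector onto $\mathcal L_N^\kappa$, and let $P$ be its strong limit from (L1). Then

$$
\Gamma=P_Ng_0P_N+O(e^{-cN}),\qquad \xi^a_\epsilon=P_NW_0^\dagger g^{1-a}e_\epsilon+O(e^{-cN}), \tag{14}
$$

in norm and uniformly in real $\epsilon$.

To see this, take a unit vector $u\in\mathcal L_N^\kappa$. By (L2), the function $(W-W_0)u$ is exponentially small on all of $[-A,A]$. For $\kappa=2$ it is also exponentially small in $C^1$ on $|t|<A-s_0$, which controls the principal values that occur for $\beta=4$. So $W$ may be replaced by $W_0$. Finally, $W_0^\dagger gW_0$ differs from $g_0$ only on $s>s_0$, where (L2) applies again.

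On each component, $g_0$ has a fixed sign and is bounded away from zero and infinity. Therefore $H_N=P_Ng_0P_N+1-P_N$ has a uniformly bounded inverse. By (14), so does $\Gamma$ at large $N$. The vectors $\xi^a_\epsilon$ are uniformly bounded too. Hence the kernels (13) are bounded uniformly in $N,\epsilon,\epsilon'$.

By (L1), $H_N$ converges strongly to $H=g_0P+1-P$. The identity

$$
H_N^{-1}-H^{-1}=H_N^{-1}(H-H_N)H^{-1}
$$

then shows that $\Gamma^{-1}P_N\to g_0^{-1}P$ strongly. Consequently

$$
\langle\xi^a_\epsilon,\Gamma^{-1}\xi^b_{\epsilon'}\rangle\to\int_{\mathcal E}dt\;g(t)^{1-a-b}e^{it(\epsilon-\epsilon')}. \tag{15}
$$

The set $\mathcal E$ is $[-A,-A+2\tau]$, together with $[A-2\tau,A]$ if $\kappa=2$.

Insert (15) into (13). For $\beta=1,4$ the remaining interval is $[-\pi\nu,\pi\nu]$, which gives (10). For $\beta=2$ it is the same interval shifted by $\tau$. The shift multiplies (10) by $e^{i\tau(\epsilon-\epsilon')}$, and this factor cancels in every determinant.

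The convergence criterion now gives (6). The product there converges absolutely almost surely, because $d^\gamma-1$ is integrable. This proves part (a).

### 4.2 Collapse of the spectrum

Let $\beta=2$ and $\nu\le0$, that is, $A\le\tau$. By (13), $2\pi K(\epsilon,\epsilon)$ is the squared distance in $L^2(-A,A)$ from $e_\epsilon$ to $W\mathcal L_N$.

Define $\tilde e(s)=e_\epsilon(s-A)$ for $s<2A$, and $\tilde e(s)=0$ otherwise. This function is supported in $[0,2\tau]$, so (L1) gives

$$
2\pi K(\epsilon,\epsilon)\le\|(1-P_N)\tilde e\|^2\to0.
$$

Moreover $|K(\epsilon,\epsilon')|^2\le K(\epsilon,\epsilon)K(\epsilon',\epsilon')\le\nu_0^2$. The kernel is thus uniformly bounded and tends to zero. Only the term $k=0$ of (11) survives, which proves part (b).

Finally, let $J=\sum_i\lambda_iJ_i$. In both cases $Z_N$ is entire in $\lambda$, and the bounds above are uniform for bounded $\lambda$. Vitali's theorem gives convergence of all derivatives. This completes the proof of the theorem. ∎

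### 4.3 One-loop check

The shift (5) can be recognized in perturbation theory. This check is not part of the proof.

For $\beta=2$, expand around $\sigma_3$, with off-diagonal block $2Y$ and retarded block $1-2YY^\dagger$. The Gaussian weight is $\exp\{2iA\,\mathrm{Tr}(X^RYY^\dagger-X^AY^\dagger Y)\}$. It gives

$$
\langle YY^\dagger\rangle=N\,[-2iA(X^R+i\Omega)]^{-1}.
$$

On slowly varying functions, the mean retarded block is therefore

$$
1-\frac{N}{A\Omega}=1-\frac{\vartheta T}{\pi\nu_0}=\frac{\nu}{\nu_0}.
$$

This is the loop that the convention $\theta(0)=0$ discards. The theorem shows that, as long as $\nu>0$, it is the only effect of the time lattice on the limit.

## 5. Spectral statistics

From now on $\nu>0$ is fixed and $\nu_0$ is chosen according to (5).

### 5.1 Two-level correlations

The source $J=\frac{i\lambda}{2\pi T}\sigma_3e^{-i\epsilon(t-t')}$ adds $\lambda\hat\nu(\epsilon)$ to the exponent in (3), where

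$$
\hat\nu(\epsilon)=\frac{\nu_0}{2N}\sum_{jk}e^{i\epsilon(t_j-t_k)}\,\mathrm{tr}(\sigma_3Q^d_{jk}).
$$

This is the density-of-states operator of [3], restricted to the interval $[0,T]$. For this source,

$$
\mathrm{Tr}\,G_{\epsilon_l}J=\lambda\,\Phi(\epsilon-\epsilon_l),\qquad \Phi(x)=\int_{-T}^T\frac{dt}{2\pi}\Big(1-\frac{|t|}T\Big)e^{ixt}.
$$

One derivative of (6) gives $\langle\hat\nu(\epsilon)\rangle\to\nu$. Thus $\nu$ is the observed density of states.

With two sources of unit amplitude, $J_1$ at $\epsilon$ and $J_2$ at $\epsilon'$, the mixed derivative gives

$$
\langle\hat\nu(\epsilon)\hat\nu(\epsilon')\rangle\to\gamma^2\,\overline{\sum_{l,l'}\Phi(\epsilon-\epsilon_l)\Phi(\epsilon'-\epsilon_{l'})}-\nu\int dx\,\mathrm{Tr}(G_xJ_1G_xJ_2).
$$

The last integral vanishes. Its retarded part is analytic and $O(|x|^{-2})$ in the closed lower half-plane, and its advanced part has the same properties in the upper one. The connected correlator at $\omega=\epsilon-\epsilon'$ is therefore

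$$
R_T(\omega)=\gamma\nu\int_{-T}^{T}\frac{dt}{2\pi}\Big(1-\frac{|t|}{T}\Big)^2k_\beta\Big(\frac{|t|\delta}{2\pi}\Big)e^{i\omega t}. \tag{16}
$$

Here $k_\beta$ are the Wigner–Dyson form factors [16]:

$$
k_2(x)=\min(x,1),\qquad
k_1(x)=\begin{cases}2x-x\ln(1+2x),&x\le1,\\ 2-x\ln\frac{2x+1}{2x-1},&x\ge1,\end{cases}\qquad
k_4(x)=\begin{cases}\frac x2-\frac x4\ln|1-x|,&x\le2,\\1,&x\ge2.\end{cases}
$$

Equation (16) holds for every $\omega$ and every $T$. As $T\to\infty$ it converges, as a distribution, to the full two-level function of each class. For $\beta=2$ and $\omega\neq0$ the limit is

$$
R(\omega)=-\frac{1-\cos(2\pi\omega/\delta)}{2\pi^2\omega^2}.
$$

It now follows from the Keldysh σ-model with no restriction on $\omega/\delta$.

### 5.2 Higher correlations and level spacings

For smooth functions $\varphi,\chi$ on $[0,T]$, take the rank-one source

$$
J(t,t')=i\,\varphi(t)\chi^*(t')\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
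$$

Since $G^R-G^A=-ie^{-i\epsilon(t-t')}$, we have exactly $d=1+\hat\varphi\,\hat\chi^*$, where $\hat\varphi(\epsilon)=\int e^{i\epsilon t}\varphi(t)\,dt$. The theorem gives

$$
\lim_{N\to\infty}Z_N[J]=\overline{\prod_l\big[1+\hat\varphi(\epsilon_l)\hat\chi^*(\epsilon_l)\big]^\gamma}. \tag{17}
$$

Any bounded, compactly supported $f$ is a product of two functions in $L^2\cap L^4$. As $T\to\infty$, each factor can be approximated in both norms by the transform of a smooth function supported in $(-T/2,T/2)$. A common shift to $(0,T)$ does not change $\hat\varphi\hat\chi^*$.

By the convergence criterion, (17) then tends to $\overline{\prod_l(1+f(\epsilon_l))^\gamma}$. This functional generates every $k$-level correlation function. When $-f$ is the indicator of an interval, it is the probability that the interval contains no level, which determines the level spacing distribution.

## Appendix A. Single-level determinant

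Inverting (1) gives

$$
(X^R-\epsilon)^{-1}=-i\delta_t\,\frac{\vartheta+(1-\vartheta)S}{1+i\vartheta\epsilon\delta_t}\sum_{m\ge0}\zeta^mS^m,\qquad \zeta=\frac{1-i(1-\vartheta)\epsilon\delta_t}{1+i\vartheta\epsilon\delta_t}. \tag{A.1}
$$

For real $\epsilon$ and $\vartheta>1/2$ we have $|\zeta|\le1$. Hence all entries of $G_N=(X_0-\epsilon)^{-1}$ are $O(\delta_t)$, uniformly in $\epsilon$. At fixed $\epsilon$, the off-diagonal entries of $G_N/\delta_t$ approach $G_\epsilon(t_j,t_k)$ uniformly.

The entries of $[\vartheta+(1-\vartheta)S]^{-1}$ are $O(r^{|j-k|})$ for some $0<r<1$. The matrix $(1-S)/\delta_t$ is a difference quotient, except at the ends of the interval. Put $c_j=\delta_t+r^j+r^{N-j}$, so that $\sum_jc_j=O(1)$. The $C^2$ bound on the source gives

$$
|(X_0J_N)_{jk}|\le Cc_j,\qquad |(X_0J_NX_0)_{jk}|\le Cc_jc_k/\delta_t.
$$

Now use $\epsilon G_N=G_NX_0-1=X_0G_N-1$. The first bound implies

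$$
|(G_NJ_N)_{jk}|\le\frac{C\delta_t}{1+|\epsilon|}.
$$

Both bounds, together with $\mathrm{Tr}\,J_N=0$, imply

$$
\epsilon^2\,\mathrm{Tr}\,G_NJ_N=\mathrm{Tr}(G_NX_0J_NX_0)-\mathrm{Tr}(X_0J_N)=O(1).
$$

Expand $d_N=\det(1+G_NJ_N)$ in principal minors. The first-order term is $O((1+\epsilon^2)^{-1})$. By Hadamard's inequality, the term of order $k\ge2$ is at most

$$
\frac{k^{k/2}}{k!}\Big(\frac{2CT}{1+|\epsilon|}\Big)^k.
$$

Summing over $k$ gives the bound in (4). Each term is a Riemann sum converging to the corresponding term of the Fredholm series. The same majorant therefore gives $d_N\to d$.

## Appendix B. Laguerre subspace

The transform $\hat u(x)=\int_0^\infty e^{isx}u(s)\,ds$ maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of the upper half-plane. It maps $\mathcal L_N$ onto the span of $(\Omega-ix)^{-k}$, $1\le k\le N$.

A function in $H^2$ is orthogonal to this span exactly when it vanishes to order $N$ at $i\Omega$. Such functions form the subspace $BH^2$, where $B$ is the Blaschke product

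$$
B(x)=\Big(\frac{\Omega+ix}{\Omega-ix}\Big)^N.
$$

**Proof of (L1).** Let $P_+$ be the projector from $L^2(\mathbb R)$ onto $H^2$. The projector onto the image of $\mathcal L_N$ is $P_+-BP_+B^*$. On the real line, $B=e^{2iN\arctan(x/\Omega)}$ converges boundedly to $e^{2i\tau x}$. The projector therefore converges strongly to

$$
P_+-e^{2i\tau x}P_+e^{-2i\tau x}.
$$

In the variable $s$, this is multiplication by the indicator of $(0,2\tau)$.

**Proof of (L2).** For $u\in\mathcal L_N$, the rational function $\hat u/B$ decays at infinity and has its only pole at $i\Omega$. Its $L^2$ norm on the line $\mathrm{Im}\,x=-y<0$ is therefore at most its norm on the real line. On that line, $|B|\le[(\Omega+y)/(\Omega-y)]^N$ for $y<\Omega$. Plancherel's theorem gives

$$
\|e^{ys}u\|\le\Big(\frac{\Omega+y}{\Omega-y}\Big)^N\|u\|.
$$

Setting $y=\eta\Omega$, we find

$$
\|u\|_{L^2(s_0,\infty)}\le\exp\big\{-N(\eta s_0/\tau-2\,\mathrm{artanh}\,\eta)\big\}\,\|u\|. \tag{B.1}
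$$

For $s_0>2\tau$ and small $\eta>0$, this decays exponentially in $N$.

In the orthonormal basis $\ell_k=\sqrt{2\Omega}\,L_k(2\Omega s)e^{-\Omega s}$, built from the Laguerre polynomials $L_k$, one has $\ell_k'=-\Omega\ell_k-2\Omega\sum_{j<k}\ell_j$. Differentiation thus maps $\mathcal L_N$ into itself with norm at most $2N\Omega=O(N^2)$.

Applying (B.1) to $u'$ and $u''$ shows that they too are exponentially small in $L^2(s_0,\infty)$. The half-line inequality $\sup|v|^2\le2\|v\|\|v'\|$, applied to $v=u$ and $v=u'$, completes the proof.

## References

1. M. L. Horbach and G. Schön, Ann. Phys. (Leipzig) **2**, 51 (1993); A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999); C. Chamon, A. W. W. Ludwig and C. Nayak, Phys. Rev. B **60**, 2239 (1999).
2. K. B. Efetov, Adv. Phys. **32**, 53 (1983).
3. A. Kamenev, *Many-body theory of non-equilibrium systems*, cond-mat/0412296.
4. A. Kamenev and A. Levchenko, Adv. Phys. **58**, 197 (2009).
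5. A. Altland and A. Kamenev, Phys. Rev. Lett. **85**, 5615 (2000).
6. M. R. Zirnbauer, cond-mat/9903338.
7. A. Kamenev and M. Mézard, Phys. Rev. B **60**, 3944 (1999); I. V. Yurkevich and I. V. Lerner, Phys. Rev. B **60**, 3955 (1999).
8. E. Kanzieper, Phys. Rev. Lett. **89**, 250201 (2002); K. Splittorff and J. J. M. Verbaarschot, Phys. Rev. Lett. **90**, 041601 (2003).
9. M. A. Skvortsov, cond-mat/0211200; D. A. Ivanov and M. A. Skvortsov, cond-mat/0511030.
10. P. B. Aretz and M. Salmhofer, *A rigorous Keldysh functional integral for fermions*, arXiv:2508.01787.
11. E. Brézin and S. Hikami, Commun. Math. Phys. **214**, 111 (2000) and **223**, 363 (2001); P. Desrosiers and D.-Z. Liu, Constr. Approx. **39**, 273 (2014); D.-Z. Liu, arXiv:1408.0486.
12. S. Matsumoto, *Moments of characteristic polynomials for compact symmetric spaces and Jack polynomials*, math/0608751.
13. C. A. Tracy and H. Widom, J. Stat. Phys. **92**, 809 (1998), solv-int/9804004.
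14. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
15. J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
16. M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
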